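# Short Proofs for Level-Synchronized Tree Automata

Claude

*Autonomous unpublished manuscript*

Level-synchronized tree automata (LSTAs) represent sets of quantum states. Their use in verification rests on a theorem of Abdulla et al.: gates can be applied at quadratic cost, and language inclusion is decidable, PSPACE-hard, and in EXPSPACE. We give a short, self-contained proof of this theorem. An LSTA state turns a word of choices into at most one tree, and the words whose tree is accepted by a second LSTA form a regular language. Inclusion of LSTAs therefore reduces to inclusion of ordinary word automata. A single construction, checked node by node, handles all single-qubit and multi-controlled gates. The proof also shows that inclusion is in PSPACE when the right-hand automaton has a bounded number of states.

## 1 INTRODUCTION

An automata-based verifier checks a Hoare triple {P} C {Q} in two steps. It pushes an automaton for P through the gates of the circuit C, and then tests whether the resulting language is included in Q. Abdulla et al. [1] introduced LSTAs for this purpose. Their main result, which we assemble from Theorems 8, 9, 14, and 15 of [1], makes both steps effective. We write $|\mathcal A|$ for the number of states of $\mathcal A$.

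**Theorem 1 ([1]).**

*(a) Let $G$ be a single-qubit gate with any number of controls, and let $\mathcal A$ be an LSTA representing a set of state vectors on which $G$ acts. One can construct in quadratic time an LSTA with language $\{G(T)\mid T\in\mathcal L(\mathcal A)\}$. It has at most $2|\mathcal A|^2+2|\mathcal A|$ states, and at most $2|\mathcal A|^2+|\mathcal A|$ if there are no controls.*

*(b) Language inclusion of LSTAs is decidable, PSPACE-hard, and in EXPSPACE. When inclusion fails, a counterexample can be computed.*

Our proof uses no result of [1]. It works throughout with the tree $q[w]$ that a state $q$ generates from a word $w$ of choices, one choice per level (Section 3).

*Gates.* The original proof builds a bijection between accepting runs, checks synchronization in both directions, and then modifies the construction for controls. We keep the choice word fixed, so synchronization needs no checking, and we write down the state at each node of the output tree. This proves (a) in Section 4.

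*Entailment.* The original proof searches a graph whose vertices pair a set of states with a family of set-valued maps, aligning partial runs of the two automata. We use only the fact that two trees are equal when their root symbols and their subtrees are equal. Applied from the leaves upwards, this fact defines a word automaton, and textbook NFA inclusion does the rest. Hardness follows directly from DFA intersection. This proves (b) in Sections 5.1 and 5.2.

*Consequences.* The same word automaton decides $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$ in space $(|\mathcal A|+1)^{2|\mathcal B|}$ times a polynomial, whereas the analysis in [1] is exponential in $|\mathcal A|\cdot|\mathcal B|$. Thus only the postcondition contributes to the exponent. The results of [1] on emptiness, closure, and expressiveness also follow in a few lines.

## 2 PRELIMINARIES

### 2.1 Trees and Quantum States

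A *tree* is a leaf symbol $a$ or a term $f(T_0,T_1)$, where $f$ is an internal symbol and $T_0,T_1$ are trees. Its *nodes* are binary words, with the root $\epsilon$ and the children $y0,y1$ of an internal node $y$. The node $y$ lies on *level* $|y|$ and has the label $T(y)$. The *height* of a tree is its largest level.

An $n$-qubit *state vector* is a tree whose leaves are the words $y\in\{0,1\}^n$. Each leaf carries its amplitude $T(y)\in\mathbb C$, and the nodes on level $j-1$ carry the symbol $x_j$, for $1\le j\le n$. We do not require normalization.

### 2.2 Quantum Gates

A *gate* $G$ consists of a matrix $(U_{ik})_{i,k\in\{0,1\}}$, a target qubit $t$, and a possibly empty set $J$ of control qubits with $t\notin J$. It acts on state vectors that have all these qubits. For a binary word $y$ with $|y|\ge t$, let $\bar y$ be $y$ with its $t$-th bit flipped. Then, for each leaf $y$ and $i=y_t$,

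$$
G(T)(y)=\begin{cases}T(y)&\text{if } y_j=0\text{ for some }j\in J,\\ U_{ii}\,T(y)+U_{i,1-i}\,T(\bar y)&\text{otherwise.}\end{cases}\tag{1}
$$

As in [1], amplitudes are represented exactly, and an arithmetic operation counts as one step.

### 2.3 Facts from Complexity Theory

We use three classical facts.

- Inclusion of nondeterministic finite word automata (NFAs) is in PSPACE, and the subset construction yields a counterexample when there is one [6].
- Nondeterministic space $s\ge\log$ can be simulated in deterministic space $O(s^2)$ [7].
- It is PSPACE-hard to decide whether a given list of deterministic finite automata (DFAs) accept a common word [5].

## 3 LEVEL-SYNCHRONIZED TREE AUTOMATA

*Definition 2 ([1]).* An *LSTA* $\mathcal A=\langle Q,\Sigma,\Delta,\mathcal R\rangle$ has finite sets $Q$ of states, $\Sigma$ of symbols, $\Delta$ of transitions, and $\mathcal R\subseteq Q$ of root states. A transition has the form $q\xrightarrow{C}f(q_0,q_1)$ or $q\xrightarrow{C}a$, where $C$ is a finite set of *choices*. Distinct transitions from the same state have disjoint sets of choices.

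A *run* on $T$ assigns to each node $y$ a transition with the symbol $T(y)$, such that the transitions at $y0$ and $y1$ start in the two child states of the transition at $y$. It is *accepting* if it starts in $\mathcal R$ and, on each level of $T$, its transitions have a choice in common. The language $\mathcal L(\mathcal A)$ consists of the trees with an accepting run.

Let $K$ be a nonempty finite set containing all choices of the automata under consideration. We write $q\to_c\tau$ if there is a transition $q\xrightarrow{C}\tau$ with $c\in C$. Disjointness says exactly that $q$ and $c$ determine at most one $\tau$. So, for $w\in K^*$, we can define a tree $q[w]$ by

$$
q[cw]=\begin{cases}a&\text{if }q\to_c a,\\ f(q_0[w],q_1[w])&\text{if }q\to_c f(q_0,q_1)\text{ and both subtrees are defined.}\end{cases}
$$

In all other cases, including the empty word, $q[w]$ is undefined. An equation or membership statement involving $q[w]$ always asserts that $q[w]$ is defined. A defined $q[w]$ has height less than $|w|$.

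*Example 3.* Take the transitions $p\to_0 x(p,z)$, $p\to_1 x(z,p)$, $p\to_2 1$, together with $z\xrightarrow{\{0,1\}}x(z,z)$ and $z\to_2 0$. Up to the indices on $x$, the tree $p[b_1\cdots b_n2]$ is the basis state $|b_1\cdots b_n\rangle$. □

**Lemma 4.** *Let $m$ be any integer greater than the height of $T$. Then $T\in\mathcal L(\mathcal A)$ iff $T=r[w]$ for some $r\in\mathcal R$ and $w\in K^m$.*

Proof. Unfolding the definition, $r[c_0\cdots c_{m-1}]=T$ holds iff there is a run on $T$ from $r$ whose transitions on level $i$ all have the choice $c_i$. Acceptance asks for such a $c_i$ on each level of $T$. The remaining letters are arbitrary. □

In particular, $\mathcal L(\mathcal A)$ is the set of all defined trees $r[w]$ with $r\in\mathcal R$.

## 4 QUANTUM GATE OPERATIONS

Let $\mathcal A$ and $G$ be as in Theorem 1(a). By (1), the output at a node $y$ depends on the input at $y$ and at $\bar y$. The automaton $G(\mathcal A)$ therefore follows both nodes.

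It contains the states and transitions of $\mathcal A$, and new states $\hat p$ and $\langle p,q,i\rangle$ for $p,q\in Q$ and $i\in\{0,1\}$. We call $p$ the *base* of each of $p$, $\hat p$, and $\langle p,q,i\rangle$. The root states are $\hat r$ for $r\in\mathcal R$. The new transitions are

$$
\begin{array}{lll}
\hat p\to_c x_j(\hat p_0,\hat p_1) &\text{if } p\to_c x_j(p_0,p_1),\ j<t, &\text{(G1)}\\
\hat p\to_c x_t(\langle p_0,p_1,0\rangle,\langle p_1,p_0,1\rangle) &\text{if } p\to_c x_t(p_0,p_1), &\text{(G2)}\\
\langle p,q,i\rangle\to_c x_j(\langle p_0,q_0,i\rangle,\langle p_1,q_1,i\rangle) &\text{if } p\to_c x_j(p_0,p_1),\ q\to_c x_j(q_0,q_1), &\text{(G3)}\\
\langle p,q,i\rangle\to_c U_{ii}\,a+U_{i,1-i}\,a' &\text{if } p\to_c a,\ q\to_c a', &\text{(G4)}
\end{array}
$$

except that, when $j\in J$, the left child in (G1) and (G3) is replaced by its base $p_0$.

A state and a choice determine at most one right-hand side, so this is an LSTA. Each transition of $\mathcal A$ yields at most one new transition, with the same set of choices. Each ordered pair of transitions yields at most two, with the intersection of their sets. The construction thus takes quadratic time and has $2|\mathcal A|^2+2|\mathcal A|$ states. If $J=\emptyset$, the old states are unreachable and can be removed. It remains to prove correctness.

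**Theorem 5.** $\mathcal L(G(\mathcal A))=\{G(T)\mid T\in\mathcal L(\mathcal A)\}$.

Proof. By Lemma 4, it suffices to show, for $r\in\mathcal R$, that $\hat r[w]$ is defined only if $r[w]$ is, and that $r[w]=T$ implies $\hat r[w]=G(T)$.

⟨No extra trees⟩ Replacing states by their bases turns each transition $\to_c$ of $G(\mathcal A)$ into a transition $\to_c$ of $\mathcal A$, up to the leaf value. By induction on $w$, if a state generates a tree from $w$, then so does its base.

⟨The output tree⟩ Let $r[w]=T$, and let $p_y$ be the state at node $y$ in the corresponding run. Assign to $y$ the state

$$
\begin{cases}
p_y&\text{if }y\text{ has a }0\text{ at a position in }J,\\
\hat p_y&\text{otherwise, if }|y|<t,\\
\langle p_y,p_{\bar y},y_t\rangle&\text{otherwise.}
\end{cases}
$$

The root receives $\hat r$. We check that each node can use the letter of $w$ for its level, with the assigned states as children.

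In the first case, the old transition does this. In the second, (G1) or (G2) does. In the third, $y$ and $\bar y$ lie on the same level, so they use the same letter and either carry the same $x_j$ or are both leaves. Hence (G3) or (G4) applies. The exception for $j\in J$ is precisely the passage of the child $y0$ into the first case.

Every leaf is in the first or third case, and so receives the value prescribed by (1). Thus $\hat r[w]=G(T)$. □

## 5 LSTA ALGORITHMS

In this section, the trees are arbitrary and the automata may have cycles.

### 5.1 Entailment Testing

Let $\mathcal A$ and $\mathcal B$ be LSTAs. For words $u,v\in K^*$ of equal length, record which states generate the same tree:

$$E(u,v)=\{(p,q)\in Q_{\mathcal A}\times Q_{\mathcal B}\mid p[u]=q[v]\}.$$

For $E\subseteq Q_{\mathcal A}\times Q_{\mathcal B}$ and $c,d\in K$, let $\mathrm{step}_{c,d}(E)$ consist of the pairs $(p,q)$ such that

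- $p\to_c a$ and $q\to_d a$ for a leaf symbol $a$, or
- $p\to_c f(p_0,p_1)$ and $q\to_d f(q_0,q_1)$ for an internal symbol $f$, with $(p_0,q_0),(p_1,q_1)\in E$.

Two trees are equal iff they have the same root symbol and equal subtrees. Therefore

$$E(\epsilon,\epsilon)=\emptyset,\qquad E(cu,dv)=\mathrm{step}_{c,d}(E(u,v)).\tag{2}$$

**Lemma 6.** *For $r\in Q_{\mathcal A}$, the language $W_r(\mathcal B)=\{u\in K^*\mid r[u]\in\mathcal L(\mathcal B)\}$ is accepted by an NFA $N_r(\mathcal B)$ that reads from right to left and has $2^{|\mathcal A||\mathcal B|}$ states.*

Proof. The states are the subsets of $Q_{\mathcal A}\times Q_{\mathcal B}$, and $\emptyset$ is initial. On the letter $c$, the NFA guesses $d\in K$ and moves from $E$ to $\mathrm{step}_{c,d}(E)$. A state is final if it meets $\{r\}\times\mathcal R_{\mathcal B}$.

By (2), the states reached on $u$ form the set

$$S(u)=\{E(u,v)\mid v\in K^{|u|}\}.$$

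So $u$ is accepted iff $r[u]=r'[v]$ for some $r'\in\mathcal R_{\mathcal B}$ and $v\in K^{|u|}$. A defined $r[u]$ has height less than $|u|$, so by Lemma 4 this means $r[u]\in\mathcal L(\mathcal B)$. □

**Theorem 7.** *LSTA inclusion is in EXPSPACE, and a counterexample can be computed when it fails.*

Proof. Every tree of $\mathcal L(\mathcal A)$ has the form $r[u]$ with $r\in\mathcal R_{\mathcal A}$. Hence

$$\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)\iff W_r(\mathcal A)\subseteq W_r(\mathcal B)\ \text{ for all }r\in\mathcal R_{\mathcal A}.$$

Lemma 6, applied to $(\mathcal A,\mathcal A)$ and $(\mathcal A,\mathcal B)$, gives NFAs for both sides in exponential time. Their inclusion can be tested in space polynomial in their size. A word $u\in W_r(\mathcal A)\setminus W_r(\mathcal B)$ gives the counterexample $r[u]$. □

### 5.2 The Lower Bound

**Theorem 8.** *LSTA emptiness is PSPACE-hard. Hence so is inclusion, even in the LSTA with no states.*

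Proof. Take DFAs $D_1,\dots,D_k$ over $\Gamma$, and write $s\cdot c$ for the successor of a state $s$ on the letter $c$. By repeating automata and renaming states, assume that $k=2^h$ and that the state sets are disjoint.

Build an LSTA with the choices $\Gamma\uplus\{\#\}$. Each DFA state $s$ has the transitions $s\to_c f(s\cdot c,\,s\cdot c)$ for $c\in\Gamma$, and also $s\to_\# a$ if $s$ is final. Add $k-1$ fresh states forming a complete binary tree of $f$-transitions with the choice $\#$. Its $k$ nodes on level $h$ are the initial states of the DFAs, and its root $r$ is the only root state.

Then $r[w]$ is defined iff $w$ begins with $\#^h z\#$ for a word $z\in\Gamma^*$ accepted by every $D_i$. So the language is nonempty iff the DFAs accept a common word. The claim follows because PSPACE is closed under complement. □

This completes the proof of Theorem 1.

### 5.3 A Sharper Space Bound

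**Theorem 9.** *On inputs of length $\ell$, the inclusion $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal B)$ can be decided in space $(|\mathcal A|+1)^{2|\mathcal B|}\cdot\ell^{O(1)}$. In particular, emptiness, and inclusion with any fixed upper bound on $|\mathcal B|$, are PSPACE-complete.*

Proof. Fix $u$, and group the states $p$ for which $p[u]$ is defined according to that tree. There are at most $|\mathcal A|$ groups. For all $v$ and $q$, the set $\{p\mid(p,q)\in E(u,v)\}$ is empty or is one of these groups. Hence $|S(u)|\le(|\mathcal A|+1)^{|\mathcal B|}$.

To refute inclusion, guess $r\in\mathcal R_{\mathcal A}$, and guess $u$ from right to left. Store only the current state of a guessed run of $N_r(\mathcal A)$ and the current set $S(u)$ of states of $N_r(\mathcal B)$. Accept when the former is final and the latter contains no final state. Savitch's theorem gives the stated bound, and Theorem 8 gives hardness. □

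### 5.4 Closure and Expressiveness

**Theorem 10 ([1, Theorems 12 and 17]).** *LSTA languages are closed under union and intersection, but not under complement. They are incomparable with the regular tree languages.*

Proof. ⟨Union and intersection⟩ For union, take the disjoint union of the automata. For intersection, use states $(p,q)$, choices $(c,d)$, and roots $\mathcal R_{\mathcal A}\times\mathcal R_{\mathcal B}$. Pair the transitions $p\to_c\cdots$ and $q\to_d\cdots$ when their symbols agree. By induction, $(p,q)$ generates $T$ from the letterwise pairing of $u$ and $v$ iff $p[u]=T=q[v]$. Now apply Lemma 4.

⟨A regular language that no LSTA accepts⟩ The subtrees rooted on one level of $r[w]$ have the form $q[w']$ for a single suffix $w'$ of $w$. So at most $|Q|$ of them are distinct. The set of all trees over $\{f,a\}$ obeys no such bound, although it is regular and is the complement of $\emptyset$.

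⟨A nonregular LSTA language⟩ The transitions $q\to_0 f(q,q)$ and $q\to_1 a$ generate exactly the trees over $\{f,a\}$ with all leaves on one level. A deterministic bottom-up automaton for this set would assign the same state to two such trees $T\ne T'$. It would then accept $f(T,T')$ along with $f(T,T)$, a contradiction. □

## 6 RELATED WORK

*The original proofs.* The model and Theorem 1 are due to Abdulla et al. [1]. So are the ideas of following two subtrees by a product construction and of returning to the input automaton when a control is 0. Section 4 merges their two constructions and orders each pair so that its first component follows the current node. This ordering is what makes the absence of extra trees immediate.

Their inclusion test proceeds from the root downwards. After determinization, ours also manipulates families of relations between states, but it proceeds upwards. Each relation is then simply equality of generated trees, which gives both the one-line invariant (2) and the count in Theorem 9. Their lower bound starts from universality of a restricted class of NFAs, whose hardness they only sketch. We do not revisit their linear-size special cases, parameterized gates, or experiments.

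*Choice words.* That a sequence of choices determines a tree is explicit in [3, 8]. It is also the basis of the weighted automata of [2], whose functional inclusion test compares the trees generated by the *same* word. Language inclusion must allow different words, which is the role of the guessed letter $d$ in Lemma 6. Reading backwards while recording all successful states is a familiar technique for alternating word automata [4].

*Complexity.* Blondin et al. [3] prove that inclusion is EXPSPACE-complete, taking the upper bound from [1], and that quadratic growth under gates is unavoidable. We neither use nor reprove these lower bounds. For acyclic LSTAs, they obtain a $\Pi_2^{\mathrm P}$ upper bound by guessing one generated tree and restricting the second automaton to it. Lemma 6 can be seen as treating all generated trees at once, with no bound on their height. The tree of fresh states in Theorem 8 is the routing gadget of their reductions, and they also use the bound on distinct subtrees to show nonclosure under complement. We are not aware of an earlier statement of Lemma 6 or of the space bound in Theorem 9.
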